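\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\dset}{\mathtt{dSet}}
\newcommand{\SCu}{\mathtt{SC^*_{un}}}
\newcommand{\draw}{\mathtt{dr}}
\newcommand{\den}{\mathtt{dd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sc}{\mathrm{Sc}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title{Rigid presheaves and $C^*$-algebraic drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mahanta's draw functor turns a dendroidal set into a presheaf on
$C^*$-algebras. His main theorem states that it is a left Quillen functor for
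some combinatorial model structure on these presheaves. We give a short proof,
using an explicit model structure that needs nothing beyond the small object
argument. The original model structure has to be replaced: the draw functor does
not send normal monomorphisms to monomorphisms, contrary to a step in the original
proof. Our replacement is optimal. It has the most fibrant objects of all model
structures making the draw functor left Quillen, and the fewest weak equivalences
of those in which every object is cofibrant.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Dendroidal sets are the presheaves on the category $\Omega$ of trees, introduced by
Moerdijk--Weiss \cite{MW}. Their category $\dset$ carries a model structure, due
to Cisinski--Moerdijk \cite{CM}, that describes the homotopy theory of
$\infty$-operads. In order to relate this theory to noncommutative geometry,
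Mahanta \cite{Mah} attached a $C^*$-algebra $D(T)$ to each tree $T$, in the manner
of Cuntz's noncommutative simplicial complexes \cite{Cun}.

Write $\SCu$ for the category of nonzero separable unital $C^*$-algebras and unital
$*$-homomorphisms, and $\cP$ for the category of set-valued presheaves on
$(\SCu)^\op$. The algebras $D(T)$ give rise to the \emph{draw-dendraw adjunction}
\[
\draw:\dset\rightleftarrows\cP:\den .
\]
The main result of \cite{Mah}, Theorem 4.3 there, asserts that $\cP$ has a
combinatorial model structure for which this is a Quillen adjunction. The argument
checks the face and degeneracy identities, builds an \emph{operadic model
structure} on $\cP$ from Cisinski's theory \cite{Cis}, and claims that $\draw$
sends cofibrations to monomorphisms. We establish the following.

\begin{enumerate}
\item The theorem has a short direct proof (Theorem \ref{main}). The model
structure is left proper, and all of its objects are cofibrant. Its fibrant objects
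are the \emph{rigid} presheaves, those into which every map from a drawn tree is
constant.
\item No model structure whose cofibrations are the monomorphisms makes $\draw$
left Quillen (Proposition \ref{notmono}). In particular, the operadic model
structure does not.
\item In \emph{any} model structure that makes $\draw$ left Quillen, the fibrant
objects are rigid. If all its objects are cofibrant, then its weak equivalences
include ours (Theorem \ref{optimal}).
\end{enumerate}

Thus we prove the theorem as it is stated in \cite{Mah}, but not for the model
structure named in its proof, for which it is false. Item (3) explains our choice.
A bare existence statement could be satisfied by declaring every map a weak
equivalence, and our model structure lies at the opposite extreme.

The idea behind (1) is to contract each drawn tree to a point. The drawing of a
dendroidal set then becomes its set of connected components, and weak equivalences
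of dendroidal sets preserve that set. The proof consists of Lemma \ref{pizero},
Proposition \ref{functor}, Lemma \ref{collapse} and the appendix. It uses no result
of \cite{Mah} or \cite{Cis}, and it is independent of Section \ref{obstructions},
which contains (2) and (3).

\begin{Rem}
Several ingredients are not new. The formula in Proposition \ref{functor} is
Cuntz's \cite[Section 2]{Cun}. The passage from a reflective subcategory to a model
structure in which every map is a cofibration goes back to the factorization
systems of Cassidy--H\'ebert--Kelly \cite{CHK}; see Rosick\'y--Tholen \cite{RT},
Salch \cite{Sal} and, for the combinatorial case, Balchin--Garner \cite{BG}. The
appendix proves the instance we need directly, by a cardinality argument of the
kind introduced by Bousfield \cite{Bou}. Our contribution is the choice of the
subcategory, together with (2) and (3).
\end{Rem}

\smallskip
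\noindent
{\bf Notations and conventions:} We replace $\Omega$ and $\SCu$ by equivalent small
categories. An object of $\cP$ is a covariant functor from $\SCu$ to sets, and
$h_A=\Hom(A,-)$. The presheaf $*=h_\CC$ is terminal. A map is \emph{constant} if it
factors through $*$. For a set $S$ we put $\underline S=\coprod_S *$. Statement
numbers in \cite{Mah,CM,CM2} refer to the arXiv versions.

\section{Dendroidal sets}

A tree $T$ freely generates a coloured operad, whose colours form the set $E(T)$ of
edges and whose generating operations are the vertices. The morphisms of $\Omega$
are the maps between these operads. We write $\Omega[T]$ for the dendroidal set
represented by $T$, and $\eta$ for the one represented by the tree with no
vertices. A \emph{dendrex} of $X\in\dset$ is a map $\Omega[T]\to X$, and a
\emph{colour} of $X$ is a map $\eta\to X$.

Order $E(T)$ by setting $x\leqslant y$ if $y$ lies on the path from $x$ to the
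root. Equivalently, $x$ is an input of some operation with output $y$. Hence every
morphism of trees is monotone on edges. The root is the largest edge, and a set of
edges lies on a directed path exactly when it is a chain.

\subsection{The model structure on $\dset$}

For an inner edge $e$ of $T$, the \emph{inner horn} $\Lambda^e[T]\subset\Omega[T]$
is the union of all elementary faces except the one contracting $e$. The
\emph{inner anodyne} maps are generated by the inner horn inclusions under
pushouts, transfinite compositions and retracts. We use the following facts.

\begin{thm}[Theorem 2.4, Proposition 2.6 and Corollary 1.8 of \cite{CM}]\label{CMthm}
The category $\dset$ has a combinatorial model structure whose cofibrations are the
normal monomorphisms; these include all monomorphisms into a representable object.
Its weak equivalences form the smallest class that has the $2$-out-of-$3$ property
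and contains the inner anodyne maps and the trivial fibrations between
$\infty$-operads.
\end{thm}

In Section \ref{obstructions} we also need the \emph{Segal core}
$\Sc[T]\subset\Omega[T]$ of a tree with at least one vertex. It is the union of the
corollas at the vertices of $T$, and its inclusion is inner anodyne
\cite[Proposition 2.4]{CM2}.

\subsection{Connected components}

Let $\pi_0X$ be the colimit of the functor $X$ from $\Omega^\op$ to sets, that is,
the set of components of the category of dendrices of $X$. Call two colours
\emph{adjacent} if they are images of edges under a single dendrex. Every tree has
an edge, so $\pi_0X$ is the set of colours modulo the equivalence relation
generated by adjacency.

\begin{lem}\label{pizero}
A weak equivalence of dendroidal sets induces a bijection on $\pi_0$.
\end{lem}

\begin{proof}
The maps inverted by $\pi_0$ have the $2$-out-of-$3$ property, so by Theorem
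\ref{CMthm} there are two cases to consider.

An inner horn $\Lambda^e[T]$ contains the corolla at every vertex of $T$. It is
therefore connected, as is $\Omega[T]$. Since $\pi_0$ preserves colimits, it
inverts all inner anodyne maps.

A trivial fibration $p:X\to Y$ is surjective on colours. Suppose that $p(x)$ and
$p(x')$ are the images of edges $e,e'$ under a dendrex $\Omega[T]\to Y$. We may
assume $e\neq e'$, since otherwise we can use a degenerate dendrex with two edges.
Lifting against the cofibration $(e,e'):\eta\sqcup\eta\to\Omega[T]$ shows that $x$
and $x'$ are adjacent. So chains of adjacent colours lift with prescribed
endpoints, and $\pi_0p$ is bijective.
\end{proof}

\section{$C^*$-algebras of trees: partitions of unity}

\begin{defn}[Section 3 of \cite{Mah}]\label{defD}
A \emph{$T$-partition} in a unital $C^*$-algebra $A$ is a family
$(a_x)_{x\in E(T)}$ of positive elements such that $\sum_x a_x=1$ and
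\begin{equation}\label{rel}
a_{x_1}\cdots a_{x_n}=0\quad\text{whenever $\{x_1,\dots,x_n\}$ is not a chain.}
\end{equation}
The \emph{noncommutative dendrex} $D(T)$ is the universal unital $C^*$-algebra
generated by a $T$-partition $(q_x)$. We put $P_T=h_{D(T)}$, so that $P_T(A)$ is
the set of $T$-partitions in $A$.
\end{defn}

The universal algebra exists because the relations force $\|q_x\|\leqslant1$, and
it is separable because it is finitely generated. Each edge $x$ defines a scalar
partition, equal to $1$ at $x$ and $0$ elsewhere. This is a character of $D(T)$,
or equivalently a point $\delta_x:*\to P_T$. In particular $D(T)\neq0$. If $T$ has
only one edge, then $P_T=*$.

\subsection{Functoriality}

All morphisms of trees can be treated at once.

\begin{prop}\label{functor}
The assignment $T\mapsto D(T)$ is a functor $D:\Omega\to(\SCu)^\op$, in which
$f:S\to T$ acts on partitions by
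\[
(f_*a)_y=\sum_{f(x)=y}a_x .
\]
\end{prop}

\begin{proof}
The elements $(f_*a)_y$ are positive and sum to $1$. A product
$(f_*a)_{y_1}\cdots(f_*a)_{y_n}$ is a sum of products $a_{x_1}\cdots a_{x_n}$ with
$f(x_i)=y_i$. Monotone maps send chains to chains, so every summand vanishes if the
$y_i$ do not form a chain. Thus $f_*$ is a map $P_S\to P_T$. Clearly
$\id_*=\id$ and $(gf)_*=g_*f_*$, and the Yoneda lemma finishes the proof.
\end{proof}

On faces, degeneracies and isomorphisms this formula gives the homomorphisms of
\cite[Section 3.1]{Mah}, so $D$ is the functor defined there.

\section{The draw-dendraw adjunction and rigid presheaves}

The functor $\draw:\dset\to\cP$ is the colimit preserving extension of
$\Omega[T]\mapsto P_T$. Its right adjoint is given by $(\den\,Y)(T)=Y(D(T))$.

\begin{defn}
A presheaf $Z\in\cP$ is \emph{rigid} if, for every tree $T$, every map $P_T\to Z$
is constant. A map $X\to Y$ in $\cP$ is a \emph{rigid equivalence} if
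$\Hom(Y,Z)\to\Hom(X,Z)$ is bijective for every rigid $Z$.
\end{defn}

Rigid equivalences have the $2$-out-of-$3$ property and are closed under retracts.
Since $\Hom(-,Z)$ turns colimits into limits, they are also closed under pushouts,
transfinite compositions and colimits in the category of arrows.

\begin{lem}\label{collapse}
For $X\in\dset$ there is a natural rigid equivalence
$\draw\,X\to\underline{\pi_0X}$.
\end{lem}

\begin{proof}
A map from $P_T$ to a rigid presheaf factors through $P_T\to*$. The factorization
is unique because $P_T\to *$ has a section. So $P_T\to*$ is a rigid equivalence.
Now take the colimit of these maps over the category of dendrices
$\Omega[T]\to X$.
\end{proof}

\begin{thm}\label{main}
There is a left proper combinatorial model structure on $\cP$ for which
\[
\draw:\dset\rightleftarrows\cP:\den
\]
is a Quillen adjunction. Its cofibrations are all maps, its weak equivalences are
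the rigid equivalences, and its fibrant objects are the rigid presheaves.
\end{thm}

\begin{proof}
The model structure is constructed in Theorem \ref{model} of the appendix. The
functor $\draw$ preserves cofibrations because every map in $\cP$ is one. If
$f:X\to Y$ is a weak equivalence in $\dset$, then the bottom arrow of the square
\[
\xymatrix{
\draw\,X\ar[r]^{\draw\,f}\ar[d] & \draw\,Y\ar[d]\\
\underline{\pi_0X}\ar[r] & \underline{\pi_0Y}
}
\]
is an isomorphism by Lemma \ref{pizero}. The vertical arrows are rigid equivalences
by Lemma \ref{collapse}, and hence so is $\draw\,f$.
\end{proof}

\begin{rem}
Every object is a cylinder for itself, so the homotopy category is equivalent to
the category of rigid presheaves. This category is large. If $A$ has no characters,
then there is no unital homomorphism $A\to D(T)$, and $h_A$ is rigid. The algebras
without characters, which include all simple algebras in $\SCu$ other than $\CC$,
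therefore embed contravariantly and fully faithfully in the homotopy category.
\end{rem}

\begin{rem}
A left proper combinatorial model category has a left Bousfield localization at any
set of maps \cite[Theorem 4.7]{Bar}. One can therefore invert the $C^*$-homotopy
equivalences, as in \cite[Definition 4.12]{Mah}, and $\draw$ remains left Quillen.
\end{rem}

\section{Obstructions: monomorphisms and fibrant objects}\label{obstructions}

Both results of this section come from one configuration. Fix a tree $T$ with root
$t$. Graft $T$ onto a binary vertex with inputs $t,e$ and output $r$, and place on
top of $e$ a unary vertex with input $b$. Call the resulting tree $U$:
\[
\xymatrix@R=18pt@C=18pt{
 & & *{\,}\ar@{-}[d]^{b} \\
 *+[F]{T}\ar@{-}[dr]_{t} & & *{\bullet}\ar@{-}[dl]^{e} \\
 & *{\bullet}\ar@{-}[d]^{r} & \\
 & *{\,} &
}
\]
Let $F$ be the face of $U$ that removes the new unary vertex and $b$, and let $F'$
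be the face that contracts $e$. Thus $E(F)=E(T)\cup\{e,r\}$ and
$E(F')=E(T)\cup\{b,r\}$. Put $G=\Omega[F]\cup\Omega[F']$. The inclusion
$i:G\to\Omega[U]$ is a cofibration by Theorem \ref{CMthm}.

\begin{lem}\label{pushout}
We have $\Omega[F]\cap\Omega[F']=\Omega[T]\sqcup\eta$, where $\eta$ is the edge
$r$. Consequently
\[
\draw\,G=P_F\sqcup_{P_T\sqcup\,*}P_{F'},
\]
where $*$ maps to $\delta_r$ on both sides.
\end{lem}

\begin{proof}
Both faces contain $\Omega[T]$ and $r$. Conversely, let $f:S\to U$ factor through
both faces, so that it takes values in $E(T)\cup\{r\}$. If it misses $r$, it factors
through $T$. Otherwise it sends the root of $S$ to $r$, by monotonicity. Every
nonidentity operation of $F$ with output $r$ has the leaf $e$ among its inputs.
Hence a vertex of $S$ whose output goes to $r$ is sent to the identity of $r$.
Working upwards from the root, we see that $f$ factors through the edge $r$.
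Finally, the union of two subpresheaves is their pushout over the intersection, and
$\draw$ preserves colimits.
\end{proof}

Define $m:P_T\to P_F$ and $m':P_T\to P_{F'}$ by the same rule: a $T$-partition $a$
goes to the family equal to $\frac12a_x$ at $x\in E(T)$, to $\frac12$ at $r$, and
to $0$ at the remaining edge. Relation \eqref{rel} holds because $r$ is comparable
with every edge. Regarding $m$ and $m'$ as maps to $\draw\,G$, we have
\begin{equation}\label{same}
(\draw\,i)\circ m=(\draw\,i)\circ m':P_T\to P_U .
\end{equation}

\subsection{Monomorphisms}

\begin{prop}\label{notmono}
The map $\draw\,i$ is not a monomorphism. Hence $\draw$ is not left Quillen for any
model structure on $\cP$ whose cofibrations are the monomorphisms.
\end{prop}

\begin{proof}
Evaluate the pushout of Lemma \ref{pushout} at $\CC$. The partitions being glued
have $r$-coordinate $0$ or $1$, whereas $m\delta_t$ and $m'\delta_t$ have
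$r$-coordinate $\frac12$. So the latter are distinct elements of $(\draw\,G)(\CC)$.
By \eqref{same} they have the same image in $P_U(\CC)$.
\end{proof}

\begin{rem}
This contradicts \cite[Proposition 6.6]{Mah}. The drawing of each face does embed
in the drawing of the tree, as observed there, but the drawings of two faces can
overlap in more than the drawing of their intersection. If $T$ is a single edge,
then $U$ has four edges and no nullary vertex. So it does not help to restrict to
open dendroidal sets, as in \cite[Remark 4.6]{Mah}.
\end{rem}

\subsection{Fibrant objects}

We now fold $P_F$ onto $P_T$ by a noncommutative version of the map
$s\mapsto4s(1-s)$ of the unit interval.

\begin{lem}\label{fold}
There is a map $\tau:P_F\to P_T$ with $\tau m=\id$ that is constant, with value
$\delta_t$, on $P_T\sqcup*$ and on $\draw\,\Sc[F]$.
\end{lem}

\begin{proof}
For an $F$-partition $a$ define $c=\tau(a)$ by
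\[
c_x=4\,a_r^{1/2}a_x\,a_r^{1/2}\quad(x\in E(T)\setminus\{t\}),
\qquad c_t=1-\sum_{x\in E(T)\setminus\{t\}}c_x .
\]
The last sum is at most $4a_r(1-a_r)\leqslant1$, so all the $c_x$ are positive.
A subset of $E(T)$ that is not a chain contains incomparable edges $x,y$, and
neither of them is $t$. By \eqref{rel}, we have $a_xwa_y=a_ywa_x=0$ for every
monomial $w$ in the entries of $a$, and hence for every $w$ in the unital
$C^*$-algebra they generate. Any product of entries of $c$ that involves both $c_x$
and $c_y$ therefore vanishes. Thus $c$ is a $T$-partition, and it is natural with
respect to $*$-homomorphisms. Substitution gives $\tau m=\id$.

We have $\tau(a)=\delta_t$ if $a_r=0$. This covers $P_T$, and with it the corollas
at the vertices of $T$. We also have $\tau(a)=\delta_t$ if $a$ vanishes on
$E(T)\setminus\{t\}$. This covers $\delta_r$ and the corolla at the root vertex of
$F$.
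\end{proof}

\begin{thm}\label{optimal}
Let $\cM$ be any model structure on $\cP$ for which $\draw$ is left Quillen.
\begin{enumerate}[(a)]
\item Every fibrant object of $\cM$ is rigid.
\item Every rigid equivalence between cofibrant objects of $\cM$ is a weak
equivalence of $\cM$.
\item For every dendroidal set $X$ we have
$\mathbf L\draw\,X\cong\underline{\pi_0X}$ in the homotopy category of $\cM$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Fix $T$. We first show that $P_T\to*$ is a weak equivalence. Let $Q$ be the
pushout of $*\leftarrow\draw\,\Sc[F]\to P_F$. The map $*\to Q$ is a trivial
cofibration, because $\Sc[F]\to\Omega[F]$ is one. By Lemma \ref{fold}, $\tau$
factors through $Q$ and has a section. Hence $P_T\to*$ is a retract of the weak
equivalence $Q\to*$.

Now let $Y$ be fibrant. Factor a given map $P_T\to Y$ as a trivial cofibration
$j:P_T\to Z$ followed by a fibration. Then $Z\to*$ is a trivial fibration. By Lemmas
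\ref{pushout} and \ref{fold}, there is a map $g:\draw\,G\to P_T$ that equals $\tau$
on $P_F$ and is constant with value $\delta_t$ on $P_{F'}$. The composite $jg$
extends along the cofibration $\draw\,i$, so \eqref{same} yields
\[
j=jgm=jgm'.
\]
The right hand side is constant. Hence the given map $P_T\to Y$ is constant.

(b) Let $f:X\to X'$ be such a map, let $Y$ be fibrant, and let $Y^I$ be a path
object for $Y$. Both $Y$ and $Y^I$ are fibrant, and so they are rigid by (a).
Composition with $f$ is therefore bijective on maps into $Y$ and on maps into
$Y^I$. Homotopies from cofibrant objects to $Y$ can be tested with this one path
object, so $[X',Y]\to[X,Y]$ is bijective. Thus $f$ is invertible in the homotopy
category, and it is a weak equivalence
\cite[Corollary 1.2.6 and Theorem 1.2.10]{Hov}.

(c) By Lemma \ref{pizero} we may assume that $X$ is cofibrant. Then $\draw\,X$ is
cofibrant, and so is $\underline{\pi_0X}$ because $*=\draw\,\eta$. Apply (b) to the
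map of Lemma \ref{collapse}.
\end{proof}

\begin{rem}
In Theorem \ref{main} the derived drawing of $X$ remembers only $\pi_0X$. Part (c)
shows that this is a property of the functor $\draw$, which no choice of model
structure on $\cP$ can change.
\end{rem}

\section{Appendix: The rigid model structure on $\cP$}

For $X\in\cP$ and $A\in\SCu$, let $\sim$ be the equivalence relation on $X(A)$
generated by
\[
\xi(u)\sim\xi(u')\qquad\text{for all trees $T$, maps $\xi:P_T\to X$ and
$u,u'\in P_T(A)$.}
\]
It is natural in $A$ and in $X$, so the quotient $RX=X/{\sim}$ is a presheaf that
depends functorially on $X$.

\begin{lem}\label{reflect}
A map $f$ is a rigid equivalence if and only if $Rf$ is an isomorphism.
\end{lem}

\begin{proof}
As $P_T$ is representable, every map $P_T\to RX$ lifts to $X$, and it is then
constant by the definition of $\sim$. So $RX$ is rigid. A map from $X$ to a rigid
presheaf $Z$ identifies equivalent elements, whence $\Hom(X,Z)=\Hom(RX,Z)$. The
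claim follows from the Yoneda lemma in the category of rigid presheaves.
\end{proof}

Fix an infinite cardinal $\kappa$ that bounds the number of morphisms of $\SCu$.
Call a presheaf \emph{small} if it has at most $\kappa$ elements in total. Any
$\kappa$ elements of a presheaf generate a small subpresheaf. Let $J$ be a set of
representatives for the isomorphism classes of rigid equivalences between small
presheaves.

\begin{lem}\label{bounded}
A rigid equivalence $p:X\to Y$ with the right lifting property with respect to $J$
is an isomorphism.
\end{lem}

\begin{proof}
Let $X_0\subset X$ and $Y_0\subset Y$ be any small subpresheaves with
$p(X_0)\subset Y_0$. Choose increasing sequences of small subpresheaves
$X_n\subset X$ and $Y_n\subset Y$, with $p(X_n)\subset Y_n$, such that
\begin{enumerate}[(i)]
\item every element of $Y_n$ is equivalent in $Y_{n+1}$ to an element of
$p(X_{n+1})$;
\item two elements of $X_n$ whose images are equivalent in $Y$ are equivalent in
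$X_{n+1}$.
\end{enumerate}
This is possible because $Rp$ is an isomorphism. Indeed, each step imposes at most
$\kappa$ requirements. Each is met by adjoining finitely many elements, since an
equivalence is witnessed by finitely many maps $\xi$, and a map out of $P_T$ is an
element over $D(T)$.

Let $p':X'\to Y'$ be the restriction of $p$ to the unions, which are small. By (i)
and (ii), $Rp'$ is surjective and injective, so $p'$ is isomorphic to a map in $J$.
Hence there is a map $\ell:Y'\to X$ such that $\ell p'$ and $p\ell$ are the
inclusions. It follows that $p$ is injective on $X_0$ and that its image contains
$Y_0$. Since $X_0$ and $Y_0$ can be chosen to contain any finitely many given
elements, $p$ is an isomorphism.
\end{proof}

\begin{thm}[Rigid model structure]\label{model}
There is a left proper combinatorial model structure on $\cP$ in which every map is
a cofibration, the weak equivalences are the rigid equivalences, and the fibrations
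are the maps with the right lifting property with respect to $J$. Its fibrant
objects are the rigid presheaves.
\end{thm}

\begin{proof}
The retract and $2$-out-of-$3$ axioms are clear. By Lemma \ref{bounded}, the
trivial fibrations are the isomorphisms. They lift against all maps, and
$f=\id\circ f$ is one of the two required factorizations.

The small object argument \cite[Theorem 2.1.14]{Hov} writes any map as $f=pj$,
where $p$ is a fibration and $j$ is a transfinite composition of pushouts of maps
in $J$. Such a $j$ is a rigid equivalence, which gives the other factorization. If
$f$ is itself a rigid equivalence, then so is $p$, and $p$ is an isomorphism by
Lemma \ref{bounded}. Hence $f$ lifts against all fibrations, as $j$ does. This
verifies the axioms.

The set $J$ generates the trivial cofibrations. The maps $\emptyset\to h_A$ and
$h_A\sqcup h_A\to h_A$ generate the cofibrations, since lifting against all of them
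means being surjective and injective. Presheaf categories are locally presentable,
so the model structure is combinatorial. It is left proper because rigid
equivalences are stable under all pushouts.

Finally, maps into a rigid presheaf extend along rigid equivalences, so rigid
presheaves are fibrant. Conversely, a map from $P_T$ to a fibrant presheaf extends
along the trivial cofibration $P_T\to*$, and so it is constant.
\end{proof}

\end{document}
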